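\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorem 1 (informal)}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tw}{\mathit{tw}}
\newcommand{\load}{\mathit{load}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\calS}{\mathcal{S}}

\title{The Optimal Exponent for Intermediate Results\\
in Bottom-Up Compilation of Tseitin Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bottom-up compiler may have to build circuits much larger than its output.
De Colnet and Mengel proved this for compilation into structured decomposable
negation normal form (str-DNNF): an unsatisfiable Tseitin formula on a graph with
$n$ edges, treewidth $k$ and maximum degree $\Delta$ forces a circuit of size
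$2^{\Omega(k/\Delta^3)}/\mathrm{poly}(n)$. We remove the dependence on the degree
and determine the constant in the exponent. For every connected graph, the optimal
size of the largest intermediate circuit lies between $2^{\tau/2-5}$ and
$O(n\,2^{\tau/2+\sqrt{\tau\ln 2n}})$, where $\tau$ is a variant of treewidth in
which branching vertices count twice. The square-root term is necessary for some
graphs. In terms of treewidth alone, the optimum lies between $2^{k/2-5}$ and
$O(n\,2^k)$, and both coefficients of $k$ are best possible. The lower bounds hold
even if the compiler may use disjunction in addition to conjunction and
restructuring.
\end{abstract}

\section{Introduction}

Knowledge compilation translates a CNF formula into a representation on which
queries can be answered efficiently. A bottom-up compiler starts with one circuit
per clause and combines circuits two at a time with an \emph{apply} operation.
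Structured DNNF (str-DNNF)~\cite{PD08} is a natural language in which to study this
process. It contains OBDD and SDD, and two of its circuits can be conjoined in time
proportional to the product of their sizes when they follow the same tree of
variables, or \emph{vtree}.

The memory that such a compiler needs is governed by its largest intermediate
circuit. De Colnet and Mengel~\cite{dCM22} showed that this circuit can be
exponentially large for an input with a constant-size representation, however the
conjunctions are ordered and the vtrees are changed. Their inputs are Tseitin
formulas, which express parity constraints on the edges of a graph. For graphs of
bounded degree they obtain a bound exponential in the treewidth. The exponent has a
very small constant and is divided by the cube of the degree.

We determine the exponent, up to lower-order terms, for all graphs. The answer
involves a parameter $\tau(G)$ that we call the \emph{load} of $G$. For graphs of
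treewidth $k\geq2$ it lies between $k+1$ and $2k+2$.

\begin{informal}
Let $G$ be a connected graph of any degree, with $n$ edges and $\tau(G)\gg\log n$.
In an optimal bottom-up compilation of an unsatisfiable Tseitin formula on $G$, the
largest str-DNNF has size $2^{(1/2+o(1))\tau(G)}$.
\end{informal}

We also show that our error term has the right order in the worst case, and we find
the best exponents that can be stated in terms of treewidth. If a conjunction is
charged the product of the sizes of its operands, the answer is sharper: the most
expensive conjunction of an optimal compilation costs $2^{\tau(G)}$, up to a factor
$O(n^2)$.

The proof in~\cite{dCM22} cuts the graph into two pieces of large treewidth and
keeps one, which loses a factor in the exponent. We pass from the unsatisfiable
formula to a satisfiable one by deleting just three vertices of a $3$-connected
graph. We then rearrange the vtree so that the lower bound becomes a dimension
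count. Each step loses only an additive constant.

\section{Preliminaries}

Assignments to a set $X$ of variables are viewed as vectors in $\FF^X$, and subsets
of $X$ are identified with their indicator vectors. A \emph{model} is a satisfying
assignment. A \emph{subformula} of a CNF formula consists of some of its clauses.
We write $\log$ for the logarithm in base~$2$.

\subsection{Structured Decomposable Negation Normal Forms}

A \emph{vtree} on $X$ is a rooted full binary tree with leaf set $X$. The set of
leaves below a node $t$ is $X_t$. Consider a circuit $\Sigma$ with one output, with
literals or constants at its leaves, and with $\land$- and $\lor$-nodes of fan-in
two. It is a \emph{str-DNNF respecting} the vtree if its nodes can be mapped to
vtree nodes by a function $\lambda$ such that:
\begin{enumerate}
\item the two inputs of an $\land$-node $s$ are mapped into the two different
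subtrees rooted at the children of $\lambda(s)$;
\item the inputs of an $\lor$-node $s$ are mapped to $\lambda(s)$;
\item all variables occurring below a node $s$ belong to $X_{\lambda(s)}$.
\end{enumerate}
The size $|\Sigma|$ is the number of nodes. The number of wires, which is the
measure used in~\cite{dCM22}, lies between $|\Sigma|-1$ and $2|\Sigma|$. Replacing
a variable by a constant or by its negation preserves the size and the vtree.

For a partition $\Pi$ of $X$, a \emph{$\Pi$-box} is a set of assignments of the
form $\prod_{Y\in\Pi}A_Y$ with $A_Y\subseteq\FF^Y$. We need a three-part version of
the rectangle covers of~\cite{PD10,BCMS16}.

\begin{lemma}\label{lem:boxes}
Let $\Sigma$ respect a vtree on $X$, and let $t$ be a vtree node with children
$t_1,t_2$. The set of models of $\Sigma$ is a union of at most $|\Sigma|$ boxes for
$(X_{t_1},X_{t_2},X\setminus X_t)$.
\end{lemma}
\begin{proof}
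A \emph{certificate} is a tree obtained by descending from the output, following
both inputs of each $\land$-node and one input of each $\lor$-node. An assignment
is a model exactly if it satisfies all leaves of some certificate.

If a certificate has leaves with variables in $X_t$, call their lowest common
ancestor $s$ its \emph{pivot}. Either $s$ is a literal on $X_t$, or it is an
$\land$-node with variables of $X_t$ below both inputs. In the second case
$\lambda(s)$ is $t$ or a descendant of $t$. In both cases, $s$ computes the
conjunction of a function on $X_{t_1}$ and a function on $X_{t_2}$.

Let $h_s$ express that, for some certificate with pivot $s$, all leaves outside the
subtree of $s$ are true. This is a function on $X\setminus X_t$, so the models of
$s\land h_s$ form a box. They are models of $\Sigma$, because the subtree of $s$
can be exchanged for any other certificate of $s$. These boxes account for all
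certificates that have a pivot. The remaining certificates, if any, together give
one more box. We charge it to a leaf of one of them, which is never a pivot.
\end{proof}

\subsection{Bottom-Up Compilation}

A \emph{str-DNNF$(\land,\lor,r)$ compilation} of a CNF formula $F$ is a sequence of
str-DNNF, each with a vtree on the variables of $F$. The last circuit is equivalent
to $F$, and each circuit is equivalent to one of the following:
\begin{itemize}
\item a clause of $F$;
\item the conjunction or the disjunction of two earlier circuits with the same
vtree, its \emph{operands};
\item an earlier circuit, possibly with another vtree (\emph{restructuring}).
\end{itemize}
If $F$ is unsatisfiable, we speak of a \emph{refutation}. Forbidding disjunction
gives the str-DNNF$(\land,r)$ compilations of~\cite{dCM22}. A
\emph{str-DNNF$(\land)$} compilation uses only clauses and conjunctions, over a
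single vtree.

The result of a step may be any str-DNNF for the required function. In particular,
the last circuit of a refutation may be the constant $0$. Our lower bounds
therefore apply to every implementation of the operations.

\subsection{Graphs}

Graphs have no loops but may have parallel edges. We refer to~\cite{Diestel} for
minors, connectivity, treewidth $\tw(G)$ and pathwidth. We write $E(v)$ for the set
of edges at a vertex $v$, and $V(X)$ for the set of endpoints of an edge set $X$.
We call $X$ \emph{connected} if the graph $(V(X),X)$ is connected. In a subdivision
of a graph $H$, the vertices of $H$ are the \emph{branch vertices}. The paths that
replace the edges of $H$, including their ends, are the \emph{threads}. We use the
\emph{Helly property}: pairwise intersecting subtrees of a tree have a common node.

A \emph{(branch) decomposition} of $G=(V,E)$ is a tree $\Gamma$ with leaf set $E$
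whose inner nodes have degree three. The branches at an inner node $t$ define a
partition $\Pi_t$ of $E$ into three parts. We call $\Gamma$ \emph{connected} if all
parts of all $\Pi_t$ are connected. It is a \emph{caterpillar} if every inner node
is adjacent to a leaf. To \emph{restrict} a tree to some of its leaves, take the
smallest subtree containing them and suppress its nodes of degree two.

\begin{definition}
Let $\Pi$ be a partition of $E$. The \emph{weight} of a vertex $v$ is the number of
parts that meet $E(v)$, minus one. Isolated vertices have weight $0$. The sum of
the weights is
\[
\load(\Pi)=\sum_{X\in\Pi}|V(X)|-|V(E)|.
\]
The \emph{load} of $G$ is $\tau(G)=\min_\Gamma\max_t\load(\Pi_t)$, where $t$ ranges
over the inner nodes of the decomposition $\Gamma$. If $|E|\leq2$, we set
$\tau(G)=0$.
\end{definition}

We write $\omega_t(v)$ for the weight of $v$ in $\Pi_t$, and
$\omega_t(U)=\sum_{v\in U}\omega_t(v)$. Note that
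\begin{equation}\label{eq:twoparts}
\load(X_1,X_2,X_3)\leq|V(X_1)|+|V(X_2)|.
\end{equation}
Let $\Gamma_v$ be the smallest subtree of $\Gamma$ containing the leaves in $E(v)$.
For an inner node $t$, the weight $\omega_t(v)$ is $0$ if $t\notin\Gamma_v$, and
otherwise it is the degree of $t$ in $\Gamma_v$ minus one. The sets
$\{v:t\in\Gamma_v\}$ form a tree decomposition of $(V(E),E)$. Thus the load at $t$
is the size of its bag, where a vertex counts twice if its subtree branches at $t$.
Bags at leaves have size two, so
\begin{equation}\label{eq:tw}
\tw(G)\leq\max(\tau(G)-1,\,1).
\end{equation}

\subsection{Tseitin Formulas}

We use the edges of $G$ as variables. For $x\in\FF^E$, define
$\partial x\in\FF^V$ by $(\partial x)(v)=\sum_{e\in E(v)}x_e$. Given $c\in\FF^V$,
the constraint $\chi_v$ is $(\partial x)(v)=c(v)$. It is encoded with one clause
for each assignment to $E(v)$ that violates it. The \emph{Tseitin formula} $T(G,c)$
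consists of all these clauses. The models of $T(G,0)$ form the \emph{cycle space}
$Z(G)$. The following fact is standard, see~\cite{Urquhart87}.

\begin{lemma}\label{lem:parity}
If $G$ is connected, the image of $\partial$ consists of the vectors with an even
number of ones. Consequently $\dim Z(G)=|E|-|V|+1$.
\end{lemma}

In particular, if $G$ is connected and $T(G,c)$ is unsatisfiable, then every
assignment violates an odd number of constraints.

\section{Refuting Tseitin Formulas in str-DNNF$(\land,\lor,r)$}

We now state the results precisely. Constants hidden in $O(\cdot)$ are absolute
unless a subscript indicates otherwise.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n\geq3$ edges, let $\tau=\tau(G)$, and let
$T(G,c)$ be unsatisfiable.
\begin{enumerate}
\item[(a)] Every str-DNNF$(\land,\lor,r)$ refutation of $T(G,c)$ has a conjunction
whose operands satisfy $|\Sigma^\ell|\cdot|\Sigma^r|\geq2^{\tau-10}$. In
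particular, it contains a circuit of size at least $2^{\tau/2-5}$.
\item[(b)] There is a str-DNNF$(\land)$ refutation whose circuits all have size
$O(n\,2^{\tau/2+\sqrt{\tau\ln2n}})$. There is also one in which the operands of
every conjunction satisfy $|\Sigma^\ell|\cdot|\Sigma^r|=O(n^22^\tau)$.
\end{enumerate}
\end{theorem}

The next theorem describes how much of this is determined by treewidth.

\begin{theorem}\label{thm:tw}
In the setting of Theorem~\ref{thm:main}, let $k=\tw(G)$. Every
str-DNNF$(\land,\lor,r)$ refutation contains a circuit of size at least
$2^{k/2-5}$, and some str-DNNF$(\land)$ refutation uses only circuits of size
$O(n2^k)$. Both coefficients of $k$ are optimal:
\begin{enumerate}
\item[(a)] for the $k\times k$ grid, circuits of size $O(n2^{k/2})$ suffice;
\item[(b)] for every $\varepsilon>0$, there are connected graphs of arbitrarily
large treewidth $k$, with $O_\varepsilon(k^2)$ edges, that require a circuit of
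size at least $2^{(1-\varepsilon)k}$.
\end{enumerate}
\end{theorem}

By~\eqref{eq:tw}, grids attain the lower bound $2^{\tau/2-5}$ up to a factor
$O(n)$. One might expect $2^{\tau/2}\mathrm{poly}(n)$ to be attainable for all
graphs. This is false.

\begin{theorem}\label{thm:second}
There are a constant $\delta>0$ and infinitely many connected graphs, with load
$\tau$ and $n\leq\tau^{O(1)}$ edges, for which every str-DNNF$(\land,\lor,r)$
refutation of an unsatisfiable Tseitin formula contains a circuit of size at least
$2^{\tau/2+\delta\sqrt{\tau\log n}}$.
\end{theorem}

Theorems~\ref{thm:tw} and~\ref{thm:second} are proved in Appendices~B and~C. The
extra-variable construction of~\cite{dCM22} carries the lower bound over to
satisfiable inputs.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, add a fresh variable $y$ to every clause
of $T(G,c)$. The resulting formula is equivalent to $y$, but each of its
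str-DNNF$(\land,\lor,r)$ compilations contains a circuit of size at least
$2^{\tau/2-5}$.
\end{corollary}
\begin{proof}
Setting $y=0$ in every circuit gives a refutation of $T(G,c)$.
\end{proof}

The closest earlier result is the theorem of de Colnet and Mengel~\cite{dCM22} for
str-DNNF$(\land,r)$. For maximum degree $\Delta$, their proof gives
$2^{\Omega(k/\Delta^3)}/\mathrm{poly}(n)$. Its graph partition step alone divides
the treewidth by $2.4\cdot10^6\Delta^2$. For the weaker system OBDD$(\land,r)$,
Itsykson, Riazanov and Smirnov~\cite{IRS22} proved a bound of $2^{\Omega(k)}$ on the
size of refutations for all connected graphs, improving on~\cite{IKRS20,GI21}.
Theorem~\ref{thm:tw} implies both bounds. Other work separates incremental from
general bottom-up compilation~\cite{dC23} and compares proof systems based on OBDD,
SDD and deterministic str-DNNF~\cite{BM26}. To our knowledge, the constant in the
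exponent had not been determined before.

Theorem~\ref{thm:main}(a) does not extend to systems that may derive arbitrary
consequences. Such a system can sum the parity constraints one by one, using
circuits of size $O(n)$.

The proof of the lower bound goes through the following notion. For a subformula
$F$ of $T(G,0)$ and a partition $\Pi$ of $E$, let $N(F,\Pi)$ be the least number of
$\Pi$-boxes that cover $Z(G)$ and contain only models of $F$.

\begin{definition}
An \emph{$(s_\ell,s_r)$-splitting} of $G$ consists of two subformulas $F^\ell,F^r$
of $T(G,0)$ that together contain all its clauses, and a decomposition of $G$ with
$N(F^\ell,\Pi_t)\leq s_\ell$ and $N(F^r,\Pi_t)\leq s_r$ at every inner node $t$.
\end{definition}

The argument has three steps.
\begin{enumerate}
\item We find in $G$ a subdivision of a $3$-connected graph without decreasing the
load.
\item After deleting at most three branch vertices, we turn one conjunction of the
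refutation into a splitting.
\item We make the decomposition of this splitting connected and count dimensions.
\end{enumerate}
These steps correspond to Lemmas~\ref{lem:graphs}, \ref{lem:sat}
and~\ref{lem:connected}. Lemma~\ref{lem:upper} provides the upper bounds.
Lemma~\ref{lem:graphs} is proved in Appendix~A, and the other three in the next
sections.

\begin{lemma}\label{lem:graphs}
The load has the following properties.
\begin{enumerate}
\item[(i)] If $H$ is a minor of $G$, then $\tau(H)\leq\tau(G)$.
\item[(ii)] If $\tau(G)\geq5$, then $G$ contains a subdivision of a simple
$3$-connected graph $H$ with $\tau(H)\geq\tau(G)$.
\item[(iii)] If $H$ is simple and $R$ is a set of at most three vertices, then
$\tau(H)\leq\max(\tau(H-R)+6,\,10)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sat}
Let $G$ be connected and contain a subdivision $G_0$ of a simple $3$-connected graph
$H$. For every str-DNNF$(\land,\lor,r)$ refutation of $T(G,c)$, there are a
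conjunction with operands $\Sigma^\ell,\Sigma^r$ and a set $R$ of at most three
vertices of $H$ with the following property. If $G_R\subseteq G_0$ denotes the
subdivision of $H-R$, then every $2$-connected subgraph of $G_R$ has a
$(|\Sigma^\ell|,|\Sigma^r|)$-splitting.
\end{lemma}

\begin{lemma}\label{lem:connected}
If a simple $2$-connected graph has an $(s_\ell,s_r)$-splitting, then it has one
whose decomposition is connected. Every inner node $t$ of such a decomposition
satisfies $s_\ell s_r\geq2^{\load(\Pi_t)-2}$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $G=(V,E)$ be connected with $n\geq3$ edges, and let $T(G,c)$ be unsatisfiable.
Suppose that a decomposition $\Gamma$ and a set $A\subseteq V$ satisfy
$\omega_t(A)\leq w$ and $\omega_t(V\setminus A)\leq w$ at every inner node $t$.
Then $T(G,c)$ has a str-DNNF$(\land)$ refutation whose circuits have size $O(n2^w)$.
If $A=V$, every conjunction in it has an operand of size $O(n)$.
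\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) No clause is empty, so every refutation contains a conjunction. This settles
the case $\tau\leq10$. Assume $\tau\geq11$. Take $H$ from
Lemma~\ref{lem:graphs}(ii), and then $\Sigma^\ell$, $\Sigma^r$ and $R$ from
Lemma~\ref{lem:sat}. By Lemma~\ref{lem:graphs}(iii), we have
$\tau(H-R)\geq\tau-6\geq5$.

Applying Lemma~\ref{lem:graphs}(ii) to $H-R$, we find in $G_R$ a subdivision $G^*$
of a simple $3$-connected graph of load at least $\tau-6$. The graph $G^*$ is
simple and $2$-connected, and $\tau(G^*)\geq\tau-6$ by Lemma~\ref{lem:graphs}(i).
It has a $(|\Sigma^\ell|,|\Sigma^r|)$-splitting, so Lemma~\ref{lem:connected} gives
\[
|\Sigma^\ell|\cdot|\Sigma^r|\geq2^{\tau(G^*)-2}\geq2^{\tau-8}.
\]

(b) Fix a decomposition whose loads are at most $\tau$. Lemma~\ref{lem:upper} with
$A=V$ gives the second statement. For the first, put each vertex in $A$
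independently with probability $1/2$. At every inner node we have
$\sum_v\omega_t(v)^2\leq2\tau$, so Hoeffding's inequality gives
\[
\Pr\bigl[\,|\omega_t(A)-\tfrac12\omega_t(V)|\geq s\,\bigr]\leq2e^{-s^2/\tau}.
\]
For $s=\sqrt{\tau\ln2n}$ the right side is $1/n$. There are $n-2$ inner nodes, so
some $A$ satisfies the hypothesis of Lemma~\ref{lem:upper} with $w=\tau/2+s$.
\end{proof}

\section{From a Refutation to a Splitting (Lemma~\ref{lem:sat})}

We shift the two operands of a contradictory conjunction by two different
assignments, so that both accept the cycle space of a large subgraph. The idea of
using two substitutions that differ along a path comes from the OBDD lower bounds
in~\cite{IKRS20,GI21}. Here we use that the two assignments need to agree only at
vertices where \emph{both} operands lack a clause. We will see that three deletions
are enough to arrange this.

\subsection{Critical Assignments}

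By Lemma~\ref{lem:parity}, some assignment satisfies all constraints of $T(G,c)$
except that of one vertex of $G_0$. Fix the edges outside $G_0$ according to this
assignment. The clauses that do not become true form an unsatisfiable formula
$T(G_0,c_0)$. In the rest of this section, $E(v)$ and $\chi_v$ refer to $G_0$ and
$c_0$.

Fix the same edges in every circuit of the refutation. Each circuit now computes a
monotone function of the truth values of the clauses of $T(G_0,c_0)$. Consider the
first circuit that has become unsatisfiable. It cannot come from a clause, a
disjunction or a restructuring. So it is the conjunction of two circuits
$\Sigma^\ell,\Sigma^r$. After the edges are fixed, these compute satisfiable
functions $f^\ell,f^r$ with $f^\ell\land f^r\equiv0$.

\begin{claim}\label{cl:extend}
Let $Y$ be a set of vertices such that $G_0-Y$ is connected. If an assignment to the
edges meeting $Y$ violates exactly one constraint of a vertex in $Y$, then it has
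an extension that violates no other constraint.
\end{claim}
\begin{proof}
An arbitrary extension violates an even number of constraints outside $Y$. Correct
them by applying Lemma~\ref{lem:parity} to $G_0-Y$.
\end{proof}

An assignment is \emph{$C$-critical} if $C$ is the only clause of $T(G_0,c_0)$ that
it falsifies. Since $G_0$ is $2$-connected, Claim~\ref{cl:extend} with $|Y|=1$
shows that every clause has a critical assignment. We say that a function
\emph{misses} $C$ if it does not imply $C$.

\begin{claim}\label{cl:miss}
If $f\in\{f^\ell,f^r\}$ misses $C$, then $f$ accepts every $C$-critical assignment.
Each of $f^\ell,f^r$ misses some clause, and no clause is missed by both.
\end{claim}
\begin{proof}
Take a model of $f$ that falsifies $C$. A $C$-critical assignment satisfies every
clause that this model satisfies, so it is a model of $f$ by monotonicity. The
other statements follow because $f^\ell$ and $f^r$ are satisfiable, while
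$T(G_0,c_0)$ and $f^\ell\land f^r$ are not.
\end{proof}

\subsection{Choosing Three Vertices}

Call a vertex $w$ \emph{shared} if each of $f^\ell$ and $f^r$ misses a clause of
$\chi_w$. Note that $G_R$ arises from $G_0$ by deleting $R$ and the inner vertices
of all threads with an end in $R$. Hence any given vertex can be excluded from
$G_R$ by putting one branch vertex in $R$.

\begin{claim}\label{cl:three}
There are a set $R$ of at most three branch vertices, vertices $u,v$ outside $G_R$,
and assignments $a,b$ such that:
\begin{itemize}
\item $a$ is $C$-critical for a clause $C$ of $\chi_u$ missed by $f^\ell$;
\item $b$ is $D$-critical for a clause $D$ of $\chi_v$ missed by $f^r$;
\item $a$ and $b$ agree on $E(w)$ for every shared vertex $w$ of $G_R$.
\end{itemize}
\end{claim}
\begin{proof}
Whenever we choose $u$ and $v$ among the shared vertices, $C$ and $D$ are arbitrary
clauses of $\chi_u$ and $\chi_v$ missed by $f^\ell$ and $f^r$, respectively.

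\medskip\noindent\textbf{Case 1: one thread contains all shared vertices.}
If there is a shared vertex, take it as both $u$ and $v$, and let $R$ consist of
the ends of the thread. If there is none, take any clauses $C,D$ missed by
$f^\ell,f^r$, and exclude their vertices $u,v$ using at most two branch vertices.
In both situations $G_R$ has no shared vertex, so any critical assignments for $C$
and $D$ will do.

\medskip\noindent\textbf{Case 2: two shared vertices lie on no common thread.}
Choose such a pair $u,v$ at minimum distance, and let $P$ be a shortest path
between them. Put at most two vertices in $R$ to exclude $u$ and $v$.

Suppose that $P$ has a shared inner vertex $w$. By minimality, some thread contains
$u$ and $w$, and some thread contains $w$ and $v$. These threads are different, so
$w$ is a branch vertex. Add $w$ to $R$, and replace $P$ by the path from $u$ to $v$
that runs along these two threads through $w$. Whether or not this replacement was
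needed, $P$ now contains no shared vertex of $G_R$.

The vertices $u,v$ are not adjacent, and we check that $G_0-\{u,v\}$ is connected.
Each of them is a vertex of $H$ or subdivides an edge of $H$. Deleting two vertices,
two edges, or one of each leaves the $3$-connected graph $H$ connected. So the
remaining branch vertices lie in one component. Every other remaining vertex
reaches one of them along its thread, because this thread contains at most one of
$u,v$.

Define $a$ on $E(u)$ so that it falsifies $C$, and on $E(v)$ so that $a+P$
falsifies $D$. Since $P$ has exactly one edge at $v$, the assignment $a$ satisfies
$\chi_v$. By Claim~\ref{cl:extend}, we can extend $a$ to a $C$-critical assignment.
Adding $P$ changes the parity only at $u$ and $v$, so $b=a+P$ is $D$-critical. The
two assignments agree on $E(w)$ for every vertex $w$ outside $P$.

\medskip\noindent\textbf{Case 3: neither of the above holds.}
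Any two shared vertices now lie on a common thread. None of them is an inner vertex
of a thread, since that thread would contain them all. Hence there are three shared
branch vertices $u,v,w$ that form a triangle in $H$. Let $R=\{u,v,w\}$, and let $Q$
be the thread from $u$ to $v$.

Take a $C$-critical assignment $a'$ and a $D$-critical assignment $b'$. Both
satisfy the constraints of the inner vertices of $Q$, so $a'+b'$ is constant on the
edges of $Q$. If this constant is $1$, let $P=Q$. Otherwise let $P$ be the path
formed by the other two threads of the triangle. In either case, $a'$ and $b'+P$
agree on $Q$.

As $E(u)\cap E(v)\subseteq Q$, we can define $a$ to equal $a'$ on $E(u)\cup Q$ and
$b'+P$ on $E(v)\cup Q$. Among the constraints of $V(Q)$, it violates only $\chi_u$.
The graph $G_0-V(Q)$ is connected, because $H-\{u,v\}$ is connected and every
thread other than $Q$ has an end in it. So Claim~\ref{cl:extend} extends $a$ to a
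$C$-critical assignment. Then $b=a+P$ is $D$-critical, and no vertex of $P$ lies in
$G_R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Take $R,u,v,a,b$ and $C,D$ from Claim~\ref{cl:three}, and let $G^*$ be a
$2$-connected subgraph of $G_R$. We extend assignments $z$ to the edges of $G^*$ by
zeros, and define
\[
g^\ell(z)=f^\ell(a+z),\qquad g^r(z)=f^r(b+z).
\]
If $z\in Z(G^*)$, then adding $z$ changes no parity and no edge at $u$ or $v$. So
$a+z$ is $C$-critical and $b+z$ is $D$-critical. By Claim~\ref{cl:miss}, both
$g^\ell$ and $g^r$ accept all of $Z(G^*)$.

Let $F^\ell$ and $F^r$ consist of the clauses of $T(G^*,0)$ implied by $g^\ell$ and
$g^r$, respectively. Consider any clause of $T(G^*,0)$. It forbids an odd
assignment $\gamma$ to the edges of $G^*$ at some vertex $w$. Both $a$ and $b$
satisfy $\chi_w$, so $a+\gamma$ and $b+\gamma$ falsify clauses $K^\ell$ and $K^r$
of $\chi_w$. If $w$ is not shared, then $f^\ell$ implies $K^\ell$ or $f^r$ implies
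$K^r$. If $w$ is shared, then $K^\ell=K^r$, and Claim~\ref{cl:miss} gives the same
conclusion. Thus $g^\ell$ or $g^r$ rejects every extension of $\gamma$, and the
clause belongs to $F^\ell$ or $F^r$.

Finally, restrict the common vtree of $\Sigma^\ell$ and $\Sigma^r$ to the edges of
$G^*$. This gives a decomposition of $G^*$ in which each $\Pi_t$ is induced by a
partition as in Lemma~\ref{lem:boxes}. The function $g^\ell$ is obtained from
$\Sigma^\ell$ by fixing and negating variables. So its models form a union of at
most $|\Sigma^\ell|$ boxes for $\Pi_t$. These boxes cover $Z(G^*)$ and contain only
models of $F^\ell$. The same argument applies to $g^r$.
\end{proof}

\section{Making the Decomposition Connected (Lemma~\ref{lem:connected})}

Mazoit and Thomass\'e~\cite{MT07} rearranged branch decompositions into connected
ones in order to compare the branchwidth of a graph with that of its cycle matroid.
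We use a rearrangement of this kind that preserves the cover bounds for both
subformulas at once. The dimension count at the end is the one that governs tree
realizations of linear codes~\cite{Forney03,Kashyap09}, applied to the cycle space.

\begin{claim}\label{cl:ops}
Let $F$ be a subformula of $T(G,0)$. Neither of the following operations on a
partition $\Pi$ of $E$ increases $N(F,\Pi)$.
\begin{itemize}
\item \emph{Merging} two parts $X,Y$. This lowers the load by $|V(X)\cap V(Y)|$.
\item \emph{Separating} a part into sets $X',X''$ with $V(X')\cap V(X'')=\emptyset$.
This preserves the load.
\end{itemize}
\end{claim}
\begin{proof}
The statements on the load follow from its definition, and a box remains a box when
parts are merged. For a separation, replace the factor of each box on $X'\cup X''$
by the product of its projections to $X'$ and $X''$. The box can only grow. No
clause contains both an edge of $X'$ and an edge of $X''$. So on the variables of
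any one clause, each member of the new box agrees with some member of the old box.
Hence the new box contains only models of $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Let $G=(V,E)$ be the graph, and fix the subformulas $F^\ell,F^r$ of the splitting.
Among the decompositions that form an $(s_\ell,s_r)$-splitting with them, choose
$\Gamma$ to minimize $\sum_t3^{\load(\Pi_t)}$.

Suppose that $\Gamma$ is not connected. Among the disconnected parts of all its
partitions, let $X$ be maximal under inclusion, say $\Pi_t=(X,Y',Y'')$. The set
$X\cup Y'$ is connected. If $|Y''|=1$, this holds because $G$ has no bridge.
Otherwise $X\cup Y'$ is a part at a neighbor of $t$, and maximality applies.
Likewise $X\cup Y''$ is connected. So every component of $X$ shares a vertex with
$Y'$ and a vertex with $Y''$. Let $X'$ be one component, and put
$X''=X\setminus X'$.

View the branch at $t$ with leaf set $X$ as a rooted binary tree $B$. Let $B'$ and
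$B''$ be the rooted binary trees it induces on $X'$ and $X''$. Remove $B$, and
replace $t$ by two adjacent nodes $t',t''$. Attach $B'$ and the branch of $Y'$ to
$t'$. Attach $B''$ and the branch of $Y''$ to $t''$. We compare the partitions of
this new decomposition with the old ones.

Nodes in the branches of $Y'$ and $Y''$ keep their partitions. The partition at
$t'$ is $(X',Y',X''\cup Y'')$. It arises from $\Pi_t$ by separating $X$ and merging
$X''$ with $Y''$, so its load is strictly smaller than that of $\Pi_t$. The same
holds at $t''$.

Now take an inner node of $B$ with partition $(U_1,U_2,U_3)$, where $U_1,U_2$ are
the leaf sets below its children. Put $U_i'=U_i\cap X'$ and $U_i''=U_i\cap X''$ for
$i=1,2$. The node has a copy in $B'$ exactly if $U_1'$ and $U_2'$ are both
nonempty. This copy has partition
\[
(U_1',\ U_2',\ U_1''\cup U_2''\cup U_3),
\]
which arises by separating and merging. Suppose that the node also has a copy in
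$B''$. Then $U_1''\cup U_2''$ is nonempty and shares no vertex with
$U_1'\cup U_2'$. Since $G$ is connected, it shares a vertex with $U_3$, and the
load drops strictly. The situation in $B''$ is symmetric.

By Claim~\ref{cl:ops}, the new decomposition still gives an
$(s_\ell,s_r)$-splitting. Each old inner node is replaced either by at most one node
of no greater load, or by two nodes of smaller load. The second alternative occurs
for $t$. Since $2\cdot3^{j-1}<3^j$, the sum has decreased, a contradiction. Thus
$\Gamma$ is connected.

For the inequality, fix an inner node $t$ of a connected decomposition. Intersecting
the boxes for $F^\ell$ with those for $F^r$ gives at most $s_\ell s_r$ boxes whose
union is exactly $Z(G)$. Let $z,z'$ lie in one of these boxes, and let $X\in\Pi_t$.
Replacing $z$ by $z'$ on $X$ gives another member of the box, hence of $Z(G)$. So
the restriction of $z+z'$ to $X$ lies in the cycle space of $(V(X),X)$. As $X$ is
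connected, this space has dimension $|X|-|V(X)|+1$. This bounds the size of each
box, and we obtain
\[
\log(s_\ell s_r)\geq|E|-|V|+1-\sum_{X\in\Pi_t}\bigl(|X|-|V(X)|+1\bigr)
=\load(\Pi_t)-2.\qedhere
\]
\end{proof}

\section{Compiling Two Halves Separately (Lemma~\ref{lem:upper})}

The circuits come from the usual dynamic program over a branch decomposition. The
factor $1/2$ in Theorem~\ref{thm:main}(b) arises because the two halves of the
formula meet only in the last step, whose result is the constant $0$.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Subdivide an edge of $\Gamma$ and make the new node the root. This is our vtree. We
first show that, for every $U\subseteq V$, the function $\bigwedge_{v\in U}\chi_v$
has a str-DNNF of size
\begin{equation}\label{eq:dp}
O\bigl(n\,2^{\max_t\omega_t(U)}\bigr).
\end{equation}
For a vtree node $t$, let $B_t$ be the set of vertices of $U$ with edges both in and
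outside $X_t$. For $p\in\FF^{B_t}$, let $g_{t,p}$ be the function on $X_t$ that
requires two things: $\chi_v$ holds for all $v\in U$ with $E(v)\subseteq X_t$, and
the edges of $X_t$ at $v$ sum to $p(v)$ for all $v\in B_t$. At a leaf, there are at
most four such functions, each a literal or a constant. At the root, we get the
desired function.

If $t$ has children $t_1,t_2$, then $g_{t,p}$ is a disjunction of terms
$g_{t_1,p_1}\land g_{t_2,p_2}$. The pair $(p_1,p_2)$ must satisfy
$p_1(v)+p_2(v)=c(v)$ for all $v\in(B_{t_1}\cap B_{t_2})\setminus B_t$, and it
determines $p$. A vertex of $U$ that meets $j$ of the sets
$X_{t_1},X_{t_2},E\setminus X_t$ contributes $j-1$ free bits to the pair. So, over
all $p$, there are $2^{\omega_t(U)}$ terms at a non-root node $t$. The root has no
more terms than one of its inner children. This proves~\eqref{eq:dp}. In
particular, each $\chi_v$ has a circuit of size $O(n)$.

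To derive $\chi_v$ from its clauses, order $E(v)$. For an assignment $\alpha$ to an
initial segment, let $K_\alpha$ be the clause that forbids $\alpha$. The function
$K_\alpha\lor\chi_v$ has a circuit of size $O(n)$, in which the literals of
$K_\alpha$ are mapped to the root. If $\alpha$ assigns all of $E(v)$, this function
is a clause of $\chi_v$ or the constant $1$, which we omit. Otherwise it is the
conjunction of the functions for the two one-bit extensions of $\alpha$. Working
back to the empty assignment derives $\chi_v$.

Now conjoin the constraints of $A$ one at a time, and do the same for
$V\setminus A$. By~\eqref{eq:dp}, all results have circuits of size $O(n2^w)$. If
both sets are nonempty, one more conjunction yields $0$. Every other conjunction
has an operand of size $O(n)$.
\end{proof}

\section{Conclusion}

For Tseitin formulas on connected graphs of any degree, the logarithm of the optimal
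size of the largest intermediate str-DNNF is
$\tau/2+O(\sqrt{\tau\log n}+\log n)$, and the square-root term is necessary in the
worst case. Restructuring and disjunction do not improve the leading term. It is
already attained by fixing one good vtree and dividing the constraints at random
into two groups.

We have not determined this size up to a polynomial factor for each individual
graph. A natural question is whether the best choice of $\Gamma$ and $A$ in
Lemma~\ref{lem:upper} always achieves that accuracy. Our lower bounds also apply to
SDD, but our upper bounds are proved for str-DNNF only, so we leave the exact
exponent for SDD open.

\appendix

\section*{Appendix A: Proof of Lemma~\ref{lem:graphs}}

\begin{proof}[Proof of (i)]
We may assume that $H$ has at least three edges. Represent the vertices $v$ of $H$
by disjoint connected vertex sets $C_v$ of $G$, and its edges by distinct edges of
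$G$. Restrict an optimal decomposition of $G$ to these edges, and let $t$ be a
remaining inner node. In $G$, at most $1+\omega_t(C_v)$ parts contain an edge
meeting $C_v$. To see this, list $C_v$ so that each vertex after the first has an
earlier neighbor, with which it shares a part. Thus the weight of $v$ in $H$ is at
most $\omega_t(C_v)$. Summing over $v$ proves the statement.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider the graphs $H$ without isolated vertices such that $G$ contains a
subdivision of $H$ and $\tau(H)\geq\tau(G)$. Choose one with the fewest edges.
By~\eqref{eq:twoparts}, it has at least four edges. Let $(E_1,E_2)$ be a partition
of its edges into nonempty sets.

Suppose that $|V(E_1)\cap V(E_2)|\leq1$. Choose $e_i\in E_i$, containing the common
vertex if there is one. In an optimal decomposition of $(V(E_i),E_i)$, subdivide
the tree edge at the leaf $e_i$. Then join the two new nodes. If $E_i=\{e_i\}$, use
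the leaf itself in place of a new node. The old inner nodes keep their loads, which
are below $\tau(G)$ by the choice of $H$. At a new node, only the endpoints of
$e_i$ have positive weight, so the load is at most $4$. Hence $\tau(H)<\tau(G)$, a
contradiction.

Suppose next that $V(E_1)\cap V(E_2)=\{x,y\}$ and $|E_1|,|E_2|\geq2$. Each $E_i$
contains a path from $x$ to $y$. Otherwise its component containing $x$ would share
only one vertex with the remaining edges, which we have just excluded. Let $H_i$
consist of $E_i$ and a new edge $xy$. Then $H$ contains a subdivision of $H_i$, and
$H_i$ has fewer edges, so $\tau(H_i)<\tau(G)$. Take optimal decompositions of $H_1$
and $H_2$, delete the leaves of the two new edges, and join their neighbors. All
loads are preserved, which again gives $\tau(H)<\tau(G)$.

The first exclusion shows that $H$ is connected, has no cut vertex and has minimum
degree at least two. The second then rules out parallel edges, so $H$ has at least
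four vertices. Finally, suppose that $H-\{x,y\}$ is disconnected. The edges meeting
one of its components and the remaining edges would form an excluded partition. So
$H$ is $3$-connected.
\end{proof}

\begin{proof}[Proof of (iii)]
We divide the edges of $H$ into groups. Start with one group for each edge of
$H-R$. For each non-isolated vertex $w$ of $H-R$, choose one edge of $H-R$ at $w$,
and add the edges from $w$ to $R$ to its group. For each isolated vertex of $H-R$,
its edges to $R$ form a further group. So do the edges inside $R$. Discard empty
groups. Every group spans at most five vertices.

Take an optimal decomposition of $H-R$ and insert one leaf for each further group,
in any way that keeps the inner degrees equal to three. Then replace each leaf by a
rooted binary tree on its group.

At an inner node of one of these binary trees, two parts lie in a single group. At
most five vertices have positive weight there, so the load is at most $10$. At any
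other inner node, $R$ contributes at most $6$. A vertex outside $R$ has the same
weight as in the partition induced on the edges of $H-R$. If $H-R$ has at least
three edges, this is a partition of the original decomposition, possibly with parts
merged, so its load is at most $\tau(H-R)$. Otherwise its load is at most $1$.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{thm:tw}}

The bound $2^{k/2-5}$ is trivial for $k=1$. For $k\geq2$, it follows from
Theorem~\ref{thm:main}(a) and~\eqref{eq:tw}.

\subsection*{Upper Bounds}

Take a tree decomposition of width $k$. For each edge of $G$, attach a new leaf to
a bag containing its endpoints. Split nodes of degree greater than three by
duplicating their bags, and restrict the tree to the new leaves. In the resulting
branch decomposition, the vertices of positive weight at any inner node lie in one
original bag. This shows in particular that $\tau(G)\leq2k+2$.

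Color the vertices with $k+1$ colors so that no bag contains a color twice. This
can be done greedily from a root of the tree decomposition. Let $A$ consist of the
first $\lceil(k+1)/2\rceil$ color classes. Both $A$ and $V\setminus A$ have weight
at most $k+2$ at every inner node, so Lemma~\ref{lem:upper} gives circuits of size
$O(n2^k)$.

The $k\times k$ grid has treewidth $k$ and a path decomposition of width $k$.
Choose $A$ as above. Order the edges by the first bag containing them, and take the
caterpillar with the leaves in this order. The vertices of positive weight at an
inner node again lie in one bag. One part is a single edge, so at most two vertices
have weight $2$. Lemma~\ref{lem:upper} therefore applies with $w=k/2+3$, which
proves~(a).

\subsection*{Graphs Whose Load Is Almost Twice Their Treewidth}

Fix $q\geq2$. We build a graph $J$ from an ordered clique of $q$ vertices, which
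has level $0$. For every ordered clique $(x_1,\dots,x_q)$ of level $i<q$, add $4q$
new vertices adjacent to $x_1,\dots,x_q$. For each such vertex $y$, give the clique
$(x_2,\dots,x_q,y)$ level $i+1$. The graph $J$ has treewidth $q$ and contains a
clique of size $q+1$.

For $b\geq3$, obtain $G$ by replacing each vertex $x$ of $J$ by a clique $B_x$ of
size $b$, and joining $B_x$ completely to $B_y$ whenever $xy$ is an edge. Then $G$
has treewidth $k=(q+1)b-1$ and $O_q(k^2)$ edges. We show that $\tau(G)\geq2qb$.
Part~(b) then follows from Theorem~\ref{thm:main}(a), by taking first $q$ and then
$b$ large.

Suppose that all loads of a decomposition $\Gamma$ are below $2qb$. Put
$K_x=\bigcap_{v\in B_x}\Gamma_v$. For a clique $Q$ of $J$, put
$K(Q)=\bigcap_{x\in Q}K_x$. By the Helly property these are nonempty subtrees.
Since $b\geq3$, they contain no leaf of $\Gamma$. The set $B_x$ contributes at
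least $b$ to the load at each node of $K_x$, and $2b$ at each node of degree three
in $K_x$.

Let $Q=(x_1,\dots,x_q)$ have level $i<q$. A node of degree three in $K(Q)$ would
have load at least $2qb$, so $K(Q)$ is a path. Each of its ends lies in fewer than
$2q$ of the trees $K_y$. Hence, for one of the $4q$ vertices $y$ added for $Q$, the
tree $K_y$ contains neither end.

Put $Q'=(x_2,\dots,x_q,y)$. Since $Q\cup\{y\}$ is a clique, $K(Q')$ meets $K(Q)$.
If it is not contained in $K(Q)$, it has an edge leaving $K(Q)$ at some node $t$.
As $t\in K_y$, this node is not an end of $K(Q)$. So $t$ has degree three in each
of $K_{x_2},\dots,K_{x_q}$, and it also lies in $K_{x_1}$ and $K_y$. Its load is at
least $2(q-1)b+2b=2qb$, which is impossible. Thus $K(Q')\subseteq K(Q)$.

Starting at level $0$ and repeating this step $q$ times gives two disjoint cliques
of size $q$ whose trees have a common node. This node has load at least $2qb$, a
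contradiction.\qed

\section*{Appendix C: Proof of Theorem~\ref{thm:second}}

We embed a set system of large discrepancy in a graph, in such a way that every good
decomposition displays an unbalanced set. The precise statement is the following.

\begin{lemma}\label{lem:discrepancy}
For all integers $h\geq4$ and $0\leq s\leq h$, there is a connected graph $G$ with
at most $h^{O(1)}2^{4s^2/h}$ edges and $4h\leq\tau(G)\leq6h+14$, such that every
str-DNNF$(\land,\lor,r)$ refutation of an unsatisfiable $T(G,c)$ contains a circuit
of size at least $2^{3h+s-6}$.
\end{lemma}

The bound in the lemma is at least $2^{\tau(G)/2+s-13}$. For
$s=\lceil\sqrt{h\log h}\,\rceil$, the number $n$ of edges is polynomial in $h$, and
$s=\Omega(\sqrt{\tau(G)\log n})$. Theorem~\ref{thm:second} follows by taking $h$
large. It remains to prove the lemma.

\subsection*{The Graph}

Let $W$ be a set of size $4h$, and fix a subset $A'$ of size $2h$. We use the
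standard estimates $\binom{m}{j}\geq2^{m\mathrm{H}(j/m)}/(m+1)$ and
$\mathrm{H}(\frac12+\eta)\geq1-4\eta^2$, where $\mathrm{H}$ is the binary entropy.
They show that a uniformly random subset $S\subseteq W$ of size $2h$ satisfies
\[
\Pr[\,|S\cap A'|=h+s\,]=\binom{2h}{h+s}^2\Big/\binom{4h}{2h}
\geq\frac{2^{-4s^2/h}}{(2h+1)^2}=:p.
\]
Draw $\lceil4h/p\rceil$ such sets independently. The probability that they all fail
for some $A'$ is at most $2^{4h}e^{-4h}<1$. So there is a family $\calS$ of at most
$\lceil4h/p\rceil$ sets of size $2h$ such that
\begin{equation}\label{eq:cover}
\text{for every }A'\subseteq W\text{ of size }2h,\text{ some }S\in\calS
\text{ has }|S\cap A'|\geq h+s.
\end{equation}

For each index $i=(S,w_1,\dots,w_4)\in\calS\times W^4$, put
$S_i=S\cup\{w_1,\dots,w_4\}$. The vertex set of $G$ consists of $W$, a set $O$ of
five further vertices, and disjoint sets $L_i$ of size $4h$. Each $L_i$ is a clique
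and is joined completely to $S_i\cup O$. There are no other edges.

The number of edges is as claimed. The set $W$ is independent, and any two of its
vertices have at least $8h$ common neighbors. After deleting at most four vertices,
some vertex of $O$ remains, and every remaining vertex of $W\cup O$ has a remaining
neighbor in some $L_i$. Hence both $G$ and $G-W$ are $5$-connected.

The cliques $L_i$ and~\eqref{eq:tw} give $\tau(G)\geq4h$. For the upper bound, let
$E_i$ be the set of edges meeting $L_i$. Take a caterpillar with one leaf for each
$i$, and replace this leaf by a rooted caterpillar on $E_i$. At an inner node of the
first caterpillar, one part is some $E_i$, and the load is at most
$|W|+|S_i|+2|O|\leq6h+14$. At the other inner nodes, \eqref{eq:twoparts} bounds the
load by $2+|V(E_i)|\leq6h+11$.

\subsection*{The Shape of a Good Decomposition}

Consider a refutation whose circuits have size at most $M$. Apply
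Lemma~\ref{lem:sat} with $G_0=H=G$. The graph $G^*=G-R$ is $2$-connected. By
Lemma~\ref{lem:connected}, it has an $(M,M)$-splitting with subformulas
$F^\ell,F^r$ and a connected decomposition $\Gamma$. If some load is at least
$8h-6$, that lemma gives $M\geq2^{4h-4}$, and we are done. So assume that all loads
are below $8h-6$. Put $W^*=W\setminus R$.

\begin{claim}\label{cl:shape}
For every $S\in\calS$, there is an inner node $t$ with $\omega_t(w)\geq1$ for all
$w\in W^*$ and $\omega_t(w)=2$ for all $w\in S\setminus R$.
\end{claim}
\begin{proof}
The trees $\Gamma_w$ with $w\in W^*$ intersect pairwise. If two of them were
disjoint, a tree edge between them would belong to the trees of at least $8h-3$
common neighbors, and an inner end of this edge would have too large a load. So
$K=\bigcap_{w\in W^*}\Gamma_w$ is a nonempty subtree. It consists of inner nodes of
$\Gamma$. It has no node of degree three, because $2|W^*|\geq8h-6$. Thus $K$ is a
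path, possibly a single node.

At most four edges of $\Gamma$ leave $K$ at its ends. Each of them is absent from
some $\Gamma_w$ with $w\in W^*$, and this tree then avoids the whole branch behind
the edge. Choose $w_1,\dots,w_4\in W^*$ so that each of these branches is avoided
by one of their trees, and let $i=(S,w_1,\dots,w_4)$.

The trees of the vertices in $(L_i\cup S_i)\setminus R$ intersect pairwise, so they
have a common node $t_i$. This node is not in $K$, since its load would then be at
least $|(W\cup L_i)\setminus R|\geq8h-3$. By the choice of $w_1,\dots,w_4$, it is
not in a branch attached to an end of $K$ either. So the path from $t_i$ to $K$
arrives at a node $t$ that is not an end of $K$. This node has degree three in
$\Gamma_w$ for all $w\in S\setminus R$.
\end{proof}

\subsection*{An Unbalanced Node}

Partition $W$ into sets $A,B,D$ as follows. The set $A$ consists of $W\cap R$ and
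the vertices of $W^*$ whose clauses all belong to $F^\ell$. The set $B$ consists of
the other vertices whose clauses all belong to $F^r$. Each vertex of the remaining
set $D$ has a clause in $F^\ell$ and a clause in $F^r$. We assume $|A|\geq|B|$.
Otherwise the same argument works with $B$ and $F^r$ in place of $A$ and $F^\ell$.

Since $|A|\geq2h-|D|/2$, there is a set $A'\subseteq A\cup D$ of size $2h$ with
$|A'\cap D|\leq|D|/2$. Take $S$ from~\eqref{eq:cover} and $t$ from
Claim~\ref{cl:shape}. Then $|A\cap S|\geq h+s-|D|/2$, and so
\begin{equation}\label{eq:count}
\omega_t(A\setminus R)+|D|\geq|A|+|A\cap S|-6+|D|\geq3h+s-6.
\end{equation}

For each $w\in W^*$, we define a set $\Phi_w$ of even assignments to the edges of
$G^*$ at $w$.
\begin{itemize}
\item If $w\in A$, pick one edge at $w$ from each part of $\Pi_t$ that has one. Let
$\Phi_w$ consist of the $2^{\omega_t(w)}$ even assignments supported on these
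edges.
\item If $w\in D$, let $\gamma$ be an odd assignment at $w$ that is forbidden by a
clause of $F^\ell$. Pick edges $e,e'$ at $w$ in different parts of $\Pi_t$, and let
$\Phi_w=\{\gamma+e,\gamma+e'\}$.
\item If $w\in B$, let $\Phi_w=\{0\}$.
\end{itemize}
Given two distinct members of $\Phi_w$, we can replace the first by the second on a
suitable part of $\Pi_t$ and obtain an assignment that falsifies a clause of
$F^\ell$. For $w\in A$, any part on which they differ works. For $w\in D$, we can
obtain $\gamma$.

Choose one member from each $\Phi_w$. Since $W^*$ is independent, these choices
concern disjoint sets of edges. Together they set an even number of edges between
$W^*$ and $G^*-W^*$ to $1$. The graph $G^*-W^*$ is connected, so
Lemma~\ref{lem:parity} extends the choices to a member of $Z(G^*)$. By the previous
paragraph, the extensions of two different choices cannot lie in a common
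$\Pi_t$-box of models of $F^\ell$. Using~\eqref{eq:count}, we conclude that
\[
M\geq N(F^\ell,\Pi_t)\geq\prod_{w\in W^*}|\Phi_w|
=2^{\omega_t(A\setminus R)+|D|}\geq2^{3h+s-6}.
\]
This proves Lemma~\ref{lem:discrepancy}, and with it
Theorem~\ref{thm:second}.\qed

\end{document}
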